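\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}

\title{Grassmannian and Simplicial High-Dimensional Expanders\\ from the Exterior Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Golowich's theorem that in every dimension there are Cayley complexes over $\bF_2^k$, generated by Grassmannian complexes, that have arbitrarily good two-sided local spectral expansion and degree $2^{O(\sqrt{\log N})}$, where $N=2^k$. Our generators are lists of products in an exterior algebra. With this choice, a single Fourier expansion bounds the spectra of the links at all ranks at once. The proof uses only linear algebra and the characters of $\bF_2$-vector spaces.

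  The same proof lowers the degree to $2^{O((\log\log N)^r)}$ in dimension $r$. Quotients of these complexes have 1-homology whose dimension exceeds every fixed power of $\log N$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A high-dimensional expander (HDX) is a simplicial complex whose links are all good expander graphs. These objects have found uses ranging from agreement testing \cite{DK17} to sampling \cite{ALOV19}, but sparse examples are hard to come by. Ramanujan complexes \cite{LSV05} and coset complexes \cite{KO18} achieve constant degree by means of nonabelian matrix groups.

Golowich \cite{Gol23} showed that subpolynomial degree is possible over the abelian group $\bF_2^k$. He observed that an expanding Grassmannian complex generates an expanding Cayley complex, whose degree is small if the Grassmannian complex is small compared to the space it spans. He then built such a complex from low-rank matrices. Most of the work lies in proving that it expands. The argument decomposes the links using a poset of matrices, bounds the top links by coupling and localization, proves separately that all links are connected, and applies two trickle-down theorems.

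In this paper, we keep Golowich's framework and replace his Grassmannian complex with one whose expansion can be computed directly. The complete proof of the main theorem is in Sections~\ref{sec:grass} and~\ref{sec:cayley}, and it invokes no earlier result on HDXs.

\subsection{Background}
Dikstein, Liu, and Wigderson \cite{DLW25} generalized and iterated the low-rank matrix construction. They obtained $N$-vertex Cayley HDXs of degree $2^{(\log N)^\epsilon}$ for each fixed $\epsilon>0$, with an analysis that again studies decompositions of matrices. Mao \cite{Mao26} reached polylogarithmic degree in dimension $2$ using algebraic curves. He also gave complexes of logarithmic degree in every dimension $r$, but their top links have expansion bound $1/r$, which cannot be taken arbitrarily small for a given $r$.

If Cayley structure is not required, the simplest earlier construction that we know of is due to Hopkins and Ray \cite{HR26}. They take flags of subspaces of nearly middle dimension, which gives degree $2^{O(\sqrt{\log N})}$, and they also prove coboundary expansion. Their complexes are partite, so the top links are bipartite, and two-sided expansion requires passing to a skeleton of a complex of higher dimension. Their links are built from subspace inclusion graphs. By comparison, the only graph whose spectrum enters our proof is the complete graph, and we obtain two-sided expansion and the Cayley structure directly.

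\subsection{Main results}
We write $N$ for the number of vertices, and use ``rank'' for the dimension of a complex. The remaining terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
  \label{thm:maininf}
  Fix $r\geq 2$ and $\lambda>0$. There are infinitely many rank-$r$ simplicial complexes $Y$ with
  \[
    \lambda(Y)\leq\lambda \qquad\text{and}\qquad \deg(Y)\leq 2^{O_{r,\lambda}((\log\log N)^r)}.
  \]
  Each is a Cayley complex over some $\bF_2^k$, generated by a Grassmannian complex $X$ with $\lambda(X)\leq\lambda$.
\end{theorem}

Theorem~\ref{thm:maininf} implies the main theorem of \cite{Gol23}, in which the degree is $2^{O_{r,\lambda}(\sqrt{\log N})}$. (For rank $1$, take the 1-skeleton of a rank-$2$ complex.) It also implies the degree bound of \cite{DLW25}. For $r\geq 3$, we are not aware of an earlier family of abelian Cayley complexes with arbitrarily good expansion and degree this small.

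Our complexes are different from Golowich's, and we make no claim about his particular matrices. Corollary~\ref{cor:numbers} shows that ours also meet the numerical bounds in the formal version of his theorem, for every field size, once the size parameter exceeds a constant depending only on the rank.

The second result of \cite{Gol23} gives HDXs with $\dim H_1=\Omega(\log^2N)$ over $\bF_2$. A few more lines strengthen this result as well.

\begin{theorem}[Informal statement of Theorem~\ref{thm:hom}]
  \label{thm:hominf}
  Fix $r\geq 2$ and $\lambda>0$. There are infinitely many rank-$r$ simplicial complexes $Y$ with $\lambda(Y)\leq\lambda$, degree $N^{o(1)}$, and $\dim H_1(Y)\geq 2^{\Omega_{r,\lambda}((\log N)^{1/(r+1)})}$.
\end{theorem}

\subsection{Overview of the proof}
Let $u$ be a linear form and let $a=(a_1,\dots,a_n)$ be a tuple of forms of degree $r$ in an exterior algebra of characteristic $2$. Our generators are the vectors
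\[
  \varphi_a(u)=\Bigl(u\prod_{j\in S}a_j\Bigr)_{S\subseteq[n]},
\]
and a face of the Grassmannian complex is obtained by fixing $a$ and letting $u$ range over a subspace. A generator is specified by $n^{O(r)}$ field elements, whereas the generators span a space of dimension at least $2^n$. This gap gives the degree bound.

For expansion, the point is that $\varphi_a(u)$ carries exactly the same information as $(u,ua_1,\dots,ua_n)$. So although $\varphi_a(u)$ is nonlinear in $a$, passing to a link imposes only \emph{linear} conditions on $a$. Thus in every link, $a$ is uniform in a coset of a vector space, and we can expand in characters of that space. Each nontrivial character appears only for those $u$ in a proper subspace, and over $\bF_q$ this gives the bound $1/q$.

The passage from Grassmannian to Cayley complexes is due to \cite{Gol23}, who builds on a construction of Vadhan and on \cite{Con19,CTZ20}. Our proof of that step includes the special case of Oppenheim's trickle-down theorem \cite{Opp18} for characters. When $r=1$, the coordinates of $\varphi_a(u)$ are minors of a matrix. Mao \cite{Mao26} earlier used minors, which are affine along rank-one directions, to obtain a large ambient dimension for 2-dimensional complexes. Diagonalizing a rank-one update walk by characters is classical \cite{Del78}. Our contribution is the use of forms of degree $r$, which lets these two ideas work in every link of a complex of any rank.

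\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:grass} constructs and analyzes the Grassmannian complexes, and Section~\ref{sec:cayley} deduces the main theorem. Section~\ref{sec:quot}, which the main theorem does not need, treats quotients and homology.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Complexes and expansion}
For a graph $\bfG$, let $\lambda(\bfG)$ be the second largest absolute value of an eigenvalue of the random walk. Equivalently, if $(y,y')$ is a uniformly random directed edge, then $\lambda(\bfG)$ is the least $\lambda$ such that
\begin{equation}
  \label{eq:lambda}
  \bigl|\bE[f(y)f(y')]\bigr|\leq\lambda\,\bE[f(y)^2]\qquad\text{for all real functions $f$ with }\bE[f(y)]=0.
\end{equation}

A \textbf{simplicial complex} is a family of sets closed under taking subsets, with $\rank(x)=|x|-1$. An \textbf{$\bF_2$-Grassmannian complex} is a family of subspaces of an $\bF_2$-vector space closed under taking subspaces, with $\rank(x)=\dim(x)-1$. In both cases $X(i)$ denotes the faces of rank $i$, and we identify a 1-dimensional subspace with its nonzero vector. The \textbf{degree} $\deg(X)$ is the largest number of faces that contain one vertex.

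All of our complexes are \textbf{regular}, meaning that the number of top-rank faces containing a face is positive and depends only on its rank. The uniform distribution on top faces then induces uniform weights at every rank, so all graphs below are unweighted.

\begin{definition}
  For $x\in X(i)$, the \textbf{link graph} $\bfG_{X_x}$ has as vertices the faces of rank $i+1$ containing $x$. Two distinct vertices are adjacent if they lie in a common face of rank $i+2$. In the simplicial case we write $y$ for the vertex $x\cup\{y\}$. The \textbf{local expansion} $\lambda(X)$ is the maximum of $\lambda(\bfG_{X_x})$ over all faces with $-1\leq\rank(x)\leq\rank(X)-2$.
\end{definition}

\begin{definition}[\cite{Gol23}]
  Let $X$ be an $\bF_2$-Grassmannian complex in a space $E$. Its \textbf{basisification} $\beta(X)$ is the simplicial complex of all bases of faces of $X$. The \textbf{Cayley complex} $\Cay(E,\beta(X))$ has vertex set $E$, and its nonempty faces are the sets $\{v,v+x_1,\dots,v+x_i\}$ with $v\in E$ and $\{x_1,\dots,x_i\}\in\beta(X)$.
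\end{definition}

\subsection{The exterior algebra in characteristic 2}
For $q=2^b$, the exterior algebra on $\bF_q^m$ is the commutative ring
\[
  R=\bF_q[z_1,\dots,z_m]/(z_1^2,\dots,z_m^2).
\]
Let $R_t$ be its degree-$t$ part, which has the squarefree monomials of degree $t$ as a basis. We set $R_t=0$ for $t<0$. Every $u\in R_1$ satisfies $u^2=0$, so any basis of $R_1$ can serve as the variables. Multiplication by a variable kills the monomials containing it and sends the others to distinct monomials. Hence for $\bF_q$-linearly independent $u_1,\dots,u_i\in R_1$,
\begin{equation}
  \label{eq:ann}
  \{c\in R_t: u_1c=\dots=u_ic=0\}=u_1\cdots u_i\,R_{t-i},
\end{equation}
and the size of this space does not depend on the choice of $u_1,\dots,u_i$.

\section{Grassmannian HDXs from the exterior algebra}
\label{sec:grass}

\subsection{Construction}
Fix integers $r,b,n\geq 1$, and let $q=2^b$ and $m=rn+1$. Below, ``independent'' means linearly independent over $\bF_q$, unless we say otherwise.

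\begin{definition}
  \label{def:construct}
  Let $A=(R_r)^n$ and $E=\bigoplus_{S\subseteq[n]}R_{r|S|+1}$. For $a\in A$, define the linear map
  \[
    \varphi_a:R_1\rightarrow E,\qquad \varphi_a(u)=\Bigl(u\prod_{j\in S}a_j\Bigr)_{S\subseteq[n]}.
  \]
  The faces of $X=X^{r,b,n}$ are the spaces $\spn_{\bF_2}\{\varphi_a(u_1),\dots,\varphi_a(u_i)\}$, where $a\in A$, $0\leq i\leq r+1$, and $u_1,\dots,u_i\in R_1$ are independent.
\end{definition}

The map $\varphi_a$ is injective, as its block $S=\emptyset$ is $u$. Moreover, $\bF_2$-independent vectors in $\spn_{\bF_2}\{u_1,\dots,u_i\}$ are independent over $\bF_q$, because extending the field does not change the rank of a matrix. Thus $X$ is an $\bF_2$-Grassmannian complex of rank $r$, and the faces of $\beta(X)$ are exactly the sets $\{\varphi_a(u_1),\dots,\varphi_a(u_i)\}$ with $a,u_1,\dots,u_i$ as above.

The following lemma is the key property of the construction.

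\begin{lemma}
  \label{lem:equal}
  We have $\varphi_a(u)=\varphi_{a'}(u')$ if and only if $u=u'$ and $ua_j=ua_j'$ for all $j\in[n]$.
\end{lemma}
\begin{proof}
  Necessity is read off from the blocks with $|S|\leq 1$. For sufficiency, use $ua_j=ua_j'$ to replace the factors of $u\prod_{j\in S}a_j$ one at a time.
\end{proof}

\subsection{Sparsity}

\begin{lemma}
  \label{lem:sparse}
  We have $\spn_{\bF_2}X(0)=E$, $\dim_{\bF_2}E\geq b2^n$, and $|\beta(X)|\leq q^{2m^{r+1}}$.
\end{lemma}
\begin{proof}
  We show by induction on $|S|$ that the span contains block $S$. A nonzero multiple of a monomial in this block factors as $u\prod_{j\in S}a_j$ with $u\in R_1\setminus\{0\}$ and $a_j\in R_r$. Set $a_j=0$ for $j\notin S$. Then $\varphi_a(u)$ has the desired value in block $S$, and its other nonzero blocks are indexed by proper subsets of $S$, which the span already contains.

  Each of the $2^n$ blocks is nonzero because $r|S|+1\leq m$, which gives the dimension bound. Finally, a face of $\beta(X)$ is specified by $a$ and a list of $r+1$ linear forms, padded with zeros if necessary. This takes $n\binom{m}{r}+(r+1)m\leq 2m^{r+1}$ elements of $\bF_q$.
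\end{proof}

\subsection{Expansion}
We first describe a random face. Draw $a\in A$ and an independent tuple $(u_1,\dots,u_{r+1})$ uniformly at random, and let $x_j=\varphi_a(u_j)$. By Lemma~\ref{lem:equal} and~\eqref{eq:ann}, prescribing $x_1,\dots,x_i$ amounts to
\begin{equation}
  \label{eq:condition}
  \text{fixing }u_1,\dots,u_i\quad\text{and restricting $a$ to a coset of }(u_1\cdots u_i\,R_{r-i})^n.
\end{equation}
The probability of this event depends only on $i$. So for every $i\leq r+1$, the tuple $(x_1,\dots,x_i)$ is a uniformly random ordered face of $\beta(X)$ of size $i$. In particular, $\beta(X)$ and $X$ are regular.

\begin{theorem}
  \label{thm:exp}
  The complex $X=X^{r,b,n}$ satisfies $\lambda(X)\leq\lambda(\beta(X))\leq 1/q$.
\end{theorem}
\begin{proof}
  Fix a face $s=\{\varphi_{a^*}(u_1),\dots,\varphi_{a^*}(u_i)\}$ of $\beta(X)$ with $0\leq i\leq r-1$, and let
  \[
    W=\spn_{\bF_q}\{u_1,\dots,u_i\},\qquad w=u_1\cdots u_i,\qquad K=(wR_{r-i})^n,
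  \]
  where $w=1$ if $i=0$. By~\eqref{eq:condition}, a uniformly random directed edge of the link graph of $s$ is
  \[
    (y,y')=\bigl(\varphi_{a^*+c}(u),\,\varphi_{a^*+c}(u')\bigr),
  \]
  where $c$ is uniform in $K$, and $(u,u')$ is drawn separately, uniformly among the pairs that are independent modulo $W$.

  Let $f$ be a real function on the link with $\bE[f(y)]=0$. For each $u\in R_1\setminus W$, expand
  \begin{equation}
    \label{eq:fourier}
    f(\varphi_{a^*+c}(u))=\sum_\chi f_\chi(u)\chi(c)
  \end{equation}
  in the additive characters $\chi:K\rightarrow\{\pm1\}$. By orthogonality,
  \begin{equation}
    \label{eq:parseval}
    \bE[f(y)f(y')]=\sum_\chi\bE[f_\chi(u)f_\chi(u')],\qquad \bE[f(y)^2]=\sum_\chi\bE[f_\chi(u)^2].
  \end{equation}

  We claim that every $\chi$ satisfies
  \begin{equation}
    \label{eq:mean}
    \bE[f_\chi(u)]^2\leq\tfrac1q\,\bE[f_\chi(u)^2].
  \end{equation}
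  For the trivial character, the left side is $\bE[f(y)]^2=0$. Suppose $\chi$ is nontrivial. For $v\in R_1$, let $K_v=(wvR_{r-i-1})^n\subseteq K$. Since $u^2=0$, Lemma~\ref{lem:equal} shows that~\eqref{eq:fourier} is unchanged when $c$ is shifted by an element of $K_u$. Therefore $f_\chi$ vanishes outside
  \[
    Z=\{v\in R_1:\chi\text{ is trivial on }K_v\}.
  \]
  This set is an $\bF_q$-subspace, because $K_{\alpha v+v'}\subseteq K_v+K_{v'}$ for $\alpha\in\bF_q$. It contains $W$, because $wW=0$. It is not all of $R_1$, because $r-i\geq 1$ implies that the spaces $K_v$ sum to $K$. Hence $\Pr[u\in Z]=(|Z|-|W|)/(|R_1|-|W|)\leq 1/q$, and~\eqref{eq:mean} follows by Cauchy--Schwarz.

  Now $u$ and $u'$ are uniform representatives of two random distinct lines in $R_1/W$. As $m-i\geq 2$, the number of lines is some $P\geq q+1$. Let $g$ assign to each line the average of $f_\chi$ over its representatives. Averaging over pairs of distinct lines gives
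  \[
    \bE[f_\chi(u)f_\chi(u')]=\bE[f_\chi(u)]^2-\frac{\Var(g)}{P-1}.
  \]
  By~\eqref{eq:mean} and $\Var(g)\leq\bE[f_\chi(u)^2]$, the right side is a difference of two numbers between $0$ and $\bE[f_\chi(u)^2]/q$. Summing over $\chi$ in~\eqref{eq:parseval} gives $|\bE[f(y)f(y')]|\leq\bE[f(y)^2]/q$. Thus $\lambda(\beta(X))\leq 1/q$.

  Finally, $\spn_{\bF_2}(s\cup\{y\})$ and $\spn_{\bF_2}(s\cup\{y'\})$ form a uniformly random directed edge in the link graph of $\spn_{\bF_2}s$ in $X$. So~\eqref{eq:lambda} for $X$ is a special case of~\eqref{eq:lambda} for $\beta(X)$.
\end{proof}

\section{Simplicial HDXs of subpolynomial degree}
\label{sec:cayley}

\begin{theorem}
  \label{thm:main}
  Let $r,b,n\geq 1$, $q=2^b$, $m=rn+1$, and $X=X^{r,b,n}$. Then $Y=\Cay(E,\beta(X))$ is a simplicial complex of rank $r+1$ on $N\geq 2^{b2^n}$ vertices, with
  \[
    \lambda(Y)\leq\frac{1}{q-1}\qquad\text{and}\qquad\deg(Y)\leq q^{2m^{r+1}}.
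  \]
\end{theorem}
\begin{proof}
  If $x_1,\dots,x_i$ is a basis of a face of $X$, then so is $x_1,x_1+x_2,\dots,x_1+x_i$. Thus any vertex of a face of $Y$ can serve as its base point $v$. It follows that $Y$ is a regular simplicial complex in which the link of each vertex is a translate of $\beta(X)$. Lemma~\ref{lem:sparse} now gives the bounds on $N$ and $\deg(Y)$, and Theorem~\ref{thm:exp} gives expansion $1/q$ in the link of every nonempty face.

  The link graph of the empty face is the Cayley graph on $E$ with generators $X(0)$. Its nontrivial eigenvalues are the averages $\mu=\bE_{x\in X(0)}[\chi(x)]$ of the nontrivial characters $\chi$ of $E$, and $\mu<1$ because $X(0)$ spans $E$. If $(x,x')$ is a uniformly random directed edge of $\beta(X)$, then so is $(x+x',x')$. Hence $\bE[\chi(x)\chi(x')]=\bE[\chi(x+x')]=\mu$. Applying~\eqref{eq:lambda} in $\beta(X)$ to $f=\chi-\mu$ gives
  \[
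    |\mu-\mu^2|\leq(1-\mu^2)/q.
  \]
  Dividing by $1-\mu$, we get $|\mu|\leq(1+\mu)/q$, so $|\mu|\leq 1/(q-1)$.
\end{proof}

Since $n\leq\log_2\log_2N$, the degree is $2^{O_r(b(\log\log N)^{r+1})}$. Theorem~\ref{thm:maininf} follows by using $r-1$ in place of $r$, fixing $b$ with $1/(q-1)\leq\lambda$, and letting $n\rightarrow\infty$.

\section{Quotients and homology}
\label{sec:quot}
Choose $\bF_2$-coordinates in each block of $E$. The blocks with $|S|\leq 1$ have
\[
  k_0=b\Bigl(m+n\binom{m}{r+1}\Bigr)\leq bm^{r+2}
\]
coordinates in total. For any $k$ with $k_0\leq k\leq\dim_{\bF_2}E$, let $\pi:E\rightarrow\bF_2^k$ keep these $k_0$ coordinates along with $k-k_0$ others.

The maps $\pi\varphi_a$ are additive, they satisfy Lemma~\ref{lem:equal}, and their images span $\bF_2^k$. The proofs of the expansion and degree bounds used nothing else about $\varphi_a$. So these bounds hold unchanged for the Grassmannian complex $\pi(X)$ and for
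\[
  Y_\pi=\Cay(\bF_2^k,\beta(\pi(X))).
\]
In particular, we may prescribe the number of vertices. For $b\geq 5$, the formal theorem of \cite[Section~5]{Gol23} has $2^{b\ell^2}$ vertices, expansion $11/(q-11)$, and degree $2^{2^{r+2}b\ell}$, and we match it as follows.

\begin{corollary}
  \label{cor:numbers}
  For each $r\geq 1$ there is an $\ell_0$ such that the following holds for all $b\geq 1$ and $\ell\geq\ell_0$. Some rank-$r$ Grassmannian complex in $\bF_2^{b\ell^2}$ has local expansion at most $1/q$ and generates a Cayley complex with local expansion at most $1/(q-1)$ and degree at most $2^{b\ell}$.
\end{corollary}
\begin{proof}
  Let $n=\lceil 2\log_2\ell\rceil$. For $\ell$ large in terms of $r$, we have $m^{r+2}\leq\ell^2\leq 2^n$ and $2m^{r+1}\leq\ell$. So we may take $Y_\pi$ with $k=b\ell^2$.
\end{proof}

Recall that $H_1(Y)$ is the space of 1-cycles over $\bF_2$ modulo boundaries of triangles. As in \cite[Section~7]{Gol23}, each deleted coordinate creates a homology class.

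\begin{theorem}
  \label{thm:hom}
  We have $\dim H_1(Y_\pi)\geq\dim_{\bF_2}E-k\geq b2^n-k$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:equal}, $\pi$ is injective on $X(0)$. We may therefore label each edge $\{v,v+\pi(x)\}$ of $Y_\pi$ by $x\in X(0)$, and extend this labeling to a linear map $h$ from 1-chains to $E$. The edges of a triangle have labels $x,x',x+x'$, so $h$ vanishes on boundaries and induces a map on $H_1(Y_\pi)$.

  By Lemma~\ref{lem:sparse}, every $e\in\ker\pi$ is a sum $x_1+\dots+x_t$ of elements of $X(0)$. The walk from $0$ with steps $\pi(x_1),\dots,\pi(x_t)$ is closed, so its edges sum to a 1-cycle, which $h$ sends to $e$. Thus the image of $H_1(Y_\pi)$ contains $\ker\pi$.
\end{proof}

Now fix $r,b$ and take $k=k_0$. Then $\log N=\Theta(n^{r+2})$, the degree is $2^{O(n^{r+1})}=N^{o(1)}$, and $\dim H_1(Y_\pi)=\Omega(2^n)$. Since $Y_\pi$ has rank $r+1$, this proves Theorem~\ref{thm:hominf}.

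\begin{thebibliography}{ALOV19}

\bibitem[ALOV19]{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid.
In \emph{STOC}, 2019.

\bibitem[Con19]{Con19}
D.~Conlon.
Hypergraph expanders from Cayley graphs.
\emph{Israel Journal of Mathematics}, 233, 2019.

\bibitem[CTZ20]{CTZ20}
D.~Conlon, J.~Tidor, and Y.~Zhao.
Hypergraph expanders of all uniformities from Cayley graphs.
\emph{Proceedings of the London Mathematical Society}, 121, 2020.

\bibitem[Del78]{Del78}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\emph{Journal of Combinatorial Theory, Series A}, 25, 1978.

\bibitem[DK17]{DK17}
I.~Dinur and T.~Kaufman.
High dimensional expanders imply agreement expanders.
In \emph{FOCS}, 2017.

\bibitem[DLW25]{DLW25}
Y.~Dikstein, S.~Liu, and A.~Wigderson.
Sparser abelian high dimensional expanders.
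In \emph{CCC}, 2025. arXiv:2411.08839.

\bibitem[Gol23]{Gol23}
L.~Golowich.
From Grassmannian to simplicial high-dimensional expanders.
arXiv:2305.02512, 2023.

\bibitem[HR26]{HR26}
M.~Hopkins and A.~Ray.
A simple sub-polynomial degree coboundary expander.
arXiv:2605.22173, 2026.

\bibitem[KO18]{KO18}
T.~Kaufman and I.~Oppenheim.
Construction of new local spectral high dimensional expanders.
In \emph{STOC}, 2018.

\bibitem[LSV05]{LSV05}
A.~Lubotzky, B.~Samuels, and U.~Vishne.
Explicit constructions of Ramanujan complexes of type $\tilde A_d$.
\emph{European Journal of Combinatorics}, 26, 2005.

\bibitem[Mao26]{Mao26}
S.~Mao.
Abelian Cayley high-dimensional expanders with polylogarithmic degree.
arXiv:2609.08937, 2026.

\bibitem[Opp18]{Opp18}
I.~Oppenheim.
Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps.
\emph{Discrete \& Computational Geometry}, 59, 2018.

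\end{thebibliography}

\end{document}
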